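\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\slr}{\ensuremath{\mathsf{SLR}}}
\newcommand{\mso}{\ensuremath{\mathsf{MSO}}}
\newcommand{\cmso}{\ensuremath{\mathsf{CMSO}}}
\newcommand{\sol}{\ensuremath{\mathsf{SO}}}
\newcommand{\eso}{\ensuremath{\mathsf{ESO}}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\gd}{\mathfrak{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fus}{\mathrm{Fus}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\p}[1]{\mathsf{#1}}

\title{The Exact Role of Guards in an Inductive Logic\\ of Separated Relations}
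\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iosif and Zuleger proved that the Separation Logic of Relations (\slr) defines every
Monadic Second Order (\mso) property of guarded structures of bounded treewidth, and
asked whether the guard is needed. We determine exactly when such an embedding exists.
Call a set of structures \emph{weakly guarded} if, apart from a bounded number of
elements in each member, no two elements can be identified without merging two tuples.
For an arbitrary set $\cC$, the logic \slr\ defines all subsets of $\cC$ described by
counting \mso\ sentences if and only if $\cC$ is context-free and weakly guarded. If
$\cC$ is \mso-definable, then \slr\ defines all its \mso-definable subsets if and only
if $\cC$ has bounded treewidth and is weakly guarded. Weak guardedness is decidable.
For a set of connected structures of bounded degree and treewidth, the first criterion
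also characterizes the definability of the set itself. For general context-free sets,
definability is undecidable. Finally, we settle the two open entries in the
expressiveness table of Iosif and Zuleger, and we show that \slr\ is strictly contained
in existential second order logic.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set of graphs, or of relational structures, can be specified by a property of its
members or by rules that build them. Monadic Second Order Logic (\mso) is the standard
language of the first kind. Hyperedge replacement grammars, which generate the
\emph{context-free} sets, are the standard language of the second. Treewidth connects
the two: the models of an \mso\ sentence whose treewidth is at most a given constant
form a context-free set \cite{Cou90,CE12}.

The Separation Logic of Relations (\slr) draws on both traditions. It extends the
symbolic heaps of Separation Logic \cite{Rey02} from pointers to arbitrary relations,
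and it serves as an assertion language for reconfigurable networks \cite{ABIK22}. Its
inductive definitions look like grammar rules, with one difference. A grammar creates a
new vertex for each existential variable. An \slr\ quantifier may reuse a value, since
the separating conjunction only forbids producing the same tuple twice. For instance,
the rules
\[
\p{Walk}(x,y)\leftarrow E(x,y)\qquad\qquad
\p{Walk}(x,y)\leftarrow \exists z\,.\,E(x,z)*\p{Walk}(z,y)
\]
generate the directed paths when read as a grammar. In \slr\ they describe all graphs
with an Eulerian trail.

Iosif and Zuleger \cite{IZ23} prevent such reuse by a \emph{guard}, a unary relation
$\gd$ that contains every element occurring in a tuple. Their main theorem states that,
for every $k$ and every \mso\ sentence, the guarded models of treewidth at most $k$ are
\slr-definable. They ask whether the guard can be dropped, and they conjecture that
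infinite \slr-definable sets of bounded treewidth are always guarded. They also leave
open two entries of their comparison table, and whether \slr\ translates into
existential second order logic (\eso).

\paragraph{Our contributions}
For a logic $\mathsf L$, let $\sem{\mathsf L}$ be the family of sets that it defines.
For a set $\cC$ of structures, let
$\sem{\mathsf L}^{\cC}=\{\cC\cap\cL\mid\cL\in\sem{\mathsf L}\}$. We write
$\sem{\mathsf L}^{k}$ when $\cC$ consists of all structures of treewidth at most $k$,
and $\sem{\mathsf L}^{\gd,k}$ when it consists of the guarded ones. The theorem of
\cite{IZ23} is then $\sem{\mso}^{\gd,k}\subseteq\sem{\slr}$. We find all the sets $\cC$
for which an inclusion of this kind holds. Below, \cmso\ is \mso\ with modular counting.
\begin{enumerate}
\item The guard cannot be dropped: $\sem{\mso}^{k}\not\subseteq\sem{\slr}$ for every
  $k\geq1$ (Corollary~\ref{cor:unguarded}).
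\item The guard can be weakened, and we give the weakest possible replacement. For
  \emph{every} set $\cC$,
  \[
  \sem{\cmso}^{\cC}\subseteq\sem{\slr}\iff\cC\text{ is context-free and weakly guarded.}
  \]
  For \mso-definable $\cC$, the inclusion $\sem{\mso}^{\cC}\subseteq\sem{\slr}$ holds
  iff $\cC$ is treewidth-bounded and weakly guarded (Theorem~\ref{thm:main}). Weak
  guardedness is decidable, and the translation is effective (Theorem~\ref{thm:decide}).
\item A treewidth-bounded set of connected structures of bounded degree is
  \slr-definable iff it is context-free and weakly guarded
  (Theorem~\ref{thm:cohesive}). This is a corrected form of the guardedness conjecture.
  In general, a treewidth-bounded \slr-definable set need not have either property, and
  the definability of a context-free set is undecidable (\S\ref{sec:single}).
\item Both open entries of the table are negative, as conjectured in \cite{IZ23}
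  (Table~\ref{tab}). Moreover, $\sem{\slr}\subsetneq\sem{\eso}$ (\S\ref{sec:remaining}).
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{\slr} & \multicolumn{2}{c||}{\mso} & \multicolumn{2}{c|}{\sol}\\
\hline\hline
\slr & \checkmark & $\boxtimes$ (\S\ref{sec:remaining}) & $\times$ & $\times$ & \checkmark & \checkmark\\
\hline
\mso & $\times$ & \checkmark & \checkmark & \checkmark & \checkmark & \checkmark\\
\hline
\sol & $\times$ & $\boxtimes$ (\S\ref{sec:remaining}) & $\times$ & $\times$ & \checkmark & \checkmark\\
\hline
\end{tabular}
\caption{For row $\mathsf L_1$ and column $\mathsf L_2$, the left entry tells whether
$\sem{\mathsf L_1}\subseteq\sem{\mathsf L_2}$, and the right entry whether
$\sem{\mathsf L_1}^{\gd,k}\subseteq\sem{\mathsf L_2}$. Here \sol\ is second order logic.
The two non-inclusions marked $\boxtimes$ are new. The other entries are from
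\cite{IZ23}.}\label{tab}
\end{table}

One question is answered only in part. We decide whether a \emph{single} \cmso-definable
set of bounded treewidth is \slr-definable in several cases (\S\ref{sec:single}), but
not in general.

Appendices~\ref{app:logics}, \ref{app:unguarded} and \ref{app:single} contain the longer
proofs for Sections~\ref{sec:logics}, \ref{sec:unguarded} and \ref{sec:single}.

\paragraph{Related work}
Besides their main theorem, Iosif and Zuleger \cite{IZ23} observe that their
construction applies to \cmso\ and to guarded context-free sets. The sufficiency half of
our characterization is a modest extension of these observations, so the main new point
is necessity. Correspondences between spatial logics and hyperedge replacement were
obtained earlier by Dodds and Plump \cite{DP08} for heaps, and by Nakamura \cite{Nak22}
under a different semantics.

Bozga, Bueri, Iosif and Zuleger \cite{BBIZ23} proved that one can decide whether an
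\slr-definable set is treewidth-bounded. We take from them the description of models as
fusions of canonical models (Lemma~\ref{lem:normal}). We also take the idea of creating
large treewidth by fusing connected pieces, which underlies Theorem~\ref{thm:cohesive}.
One of their examples has bounded treewidth and no common guard, and so already
contradicts a literal reading of the guardedness conjecture. In \cite{BBIZ24} the same
authors study the opposite translation, from a fragment of \slr\ into \mso, which also
proceeds by limiting fusions.

Bozga, Iosif and Zuleger \cite{BIZ25} close a context-free set of connected structures
under a binary fusion operation. They show that the result is context-free whenever it
is treewidth-bounded. Proposition~\ref{prop:noncf} shows that the analogous statement
fails for \slr-definable sets.

\section{Definitions}\label{sec:defs}

\paragraph{Signatures and Structures}
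A \emph{signature} $\Sigma$ is a finite set of relation symbols $R$, of arities
$\#R\geq1$. A \emph{fact} is an expression $R(u_1,\ldots,u_{\#R})$. A \emph{structure}
$S$ is a finite set of facts, and its \emph{elements} are the $u_i$ that occur in them.
All sets of structures are closed under isomorphism. The structures of \cite{IZ23} also
have constants and an infinite universe. Appendix~\ref{app:logics} shows that this makes
no difference. A structure over $\Sigma\cup\{\gd\}$ is \emph{guarded} if $\gd$ holds
exactly for the elements that occur in its $\Sigma$-facts.

\paragraph{Graphs and Treewidth}
Two distinct elements are \emph{adjacent} if they occur in a common fact. Degree,
distance and connectivity refer to this graph. A \emph{tree decomposition} of $S$ is a
tree whose nodes carry sets of elements, called \emph{bags}. The elements of each fact
must lie in a common bag, and the nodes whose bags contain a given element must form a
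subtree. The \emph{treewidth} of $S$ is the least $k$ for which bags of size $k+1$
suffice. A set of structures is \emph{treewidth-bounded} if one $k$ works for all its
members.

The nodes whose bags meet a connected set of elements form a subtree. We use the
standard fact that a family of subtrees of a tree either has $t$ pairwise disjoint
members, or can be hit by at most $t-1$ nodes. In particular, pairwise intersecting
subtrees have a common node.

\paragraph{Fusions}
A map $h$ defined on the elements of $S$ acts on facts argumentwise. It is a
\emph{fusion} of $S$ if distinct facts have distinct images. The structure $h(S)$ is
then also called a fusion of $S$. A fusion is \emph{simple} if it identifies exactly one
pair $u\neq v$, in which case $u$ and $v$ are \emph{fusible}. Fusibility is first order
definable.

\begin{definition}\label{def:weak}
A structure is \emph{$c$-guarded} if it has a set $P$ of at most $c$ elements such that
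no two elements outside $P$ are fusible. A set of structures is \emph{weakly guarded} if
there is a $c$ such that all its members are $c$-guarded.
\end{definition}

Guarded structures are $0$-guarded, because identifying $u$ and $v$ merges $\gd(u)$ with
$\gd(v)$. So are the structures in which each element satisfies at least two of three
given unary symbols, although no single symbol need act as a guard. A graph in which some
vertex $p$ has an edge $E(p,v)$ to every other vertex $v$ is $1$-guarded, without any
unary symbol.

\begin{lemma}\label{lem:basic}
Let $h$ be a fusion of $S$.
\begin{enumerate}
\item Every map that identifies only elements identified by $h$ is a fusion. Hence
  distinct elements with the same image are fusible, and $h$ is a composition of simple
  fusions and a renaming.
\item If $S$ is $c$-guarded, then so is $h(S)$, and at most $2c$ elements of $S$ share
  their image with another element.
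\end{enumerate}
\end{lemma}
\begin{proof}
Facts merged by such a map are also merged by $h$, which proves (1). For (2), let $P$
witness that $S$ is $c$-guarded. By (1), each class of elements with a common image has
at most one element outside $P$. This gives the bound $2c$. A composition of fusions is
a fusion, so two fusible elements of $h(S)$ outside $h(P)$ would have fusible preimages
outside $P$. Thus $h(P)$ witnesses that $h(S)$ is $c$-guarded.
\end{proof}

\section{Logics}\label{sec:logics}

The formul\ae\ of \slr\ are given by
\[
\phi ::= \emp\mid x=y\mid x\neq y\mid R(x_1,\ldots,x_{\#R})\mid
\p A(x_1,\ldots,x_{\#\p A})\mid\phi*\phi\mid\exists x\,.\,\phi,
\]
where $\p A$ ranges over \emph{predicates}. A \emph{set of inductive definitions} (SID)
$\Delta$ is a finite set of rules $\p A(x_1,\ldots,x_{\#\p A})\leftarrow\phi$, whose
parameters are distinct and include the free variables of $\phi$.

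Starting from a sentence $\phi$, replace predicate atoms by rule bodies until none is
left, renaming bound variables apart. The result is a \emph{complete unfolding}
$\exists\bar y\,.\,\alpha_1*\cdots*\alpha_n$, and the rule applications form its
\emph{unfolding tree}. A structure $S$ is a model of the unfolding if the variables can
be given values, in an infinite universe, such that:
\begin{itemize}
\item the equalities and disequalities hold,
\item the relation atoms yield pairwise distinct facts, and
\item $S$ is the set of these facts.
\end{itemize}
The \emph{\slr-definable} set $\sem{\phi}_\Delta$ consists of the models of all complete
unfoldings of $\phi$. This agrees with the least fixpoint semantics
\cite[Appendix~B]{IZ23}.

The logics \mso, \eso\ and \sol\ have their usual meaning. The logic \cmso\ extends
\mso\ by atoms stating that a set has cardinality $p$ modulo $q$.

\paragraph{Context-Free Sets}
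A sentence and an SID without equalities and disequalities can also be read as a
\emph{grammar}. Each complete unfolding then denotes a hypergraph, with one vertex per
variable and one hyperedge per relation atom. The sets generated in this way are the
hyperedge replacement, or \emph{context-free}, sets. We regard a structure as a
hypergraph without isolated vertices or repeated hyperedges.

The \emph{incidence structure} of a hypergraph has both its vertices and its hyperedges
as elements. An \emph{\mso\ transduction} guesses finitely many sets, tests an \mso\
condition, and defines its output by \mso\ formul\ae\ inside a fixed number of copies of
its input. The preimage of an \mso-definable set under a transduction is
\mso-definable, and likewise for \cmso. We use the following known results.

\begin{theorem}[\cite{Cou90,CE95,DKH97,Cou03,AGK08,CE12}]\label{thm:tools}\leavevmode
\begin{enumerate}
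\item[(a)] Context-free sets are treewidth-bounded. The set of structures of treewidth at
  most $k$ is context-free and \mso-definable, effectively in $k$.
\item[(b)] Context-free sets are effectively closed under finite unions, under
  intersection with \cmso-definable sets, and under \mso\ transductions between
  incidence structures. Their emptiness is decidable.
\item[(c)] For a context-free set, the vectors that count the facts of each relation
  symbol in its members form an effectively semilinear set.
\item[(d)] Membership in a fixed context-free set is in $\mathsf{NP}$.
\item[(e)] On structures of treewidth at most $k$, an \mso\ transduction produces the
  incidence structure. Hence quantification over sets of facts adds no power to \mso\ or
  \cmso\ on these structures.
\end{enumerate}
\end{theorem}

\paragraph{Presentations}
A \emph{presentation} $(C,D)$ consists of a structure $C$ and a set $D$ of pairs of
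distinct elements of $C$. We view it as a structure with one additional binary symbol,
so its treewidth takes $D$ into account. A fusion of $C$ \emph{respects} $D$ if it
identifies no pair from $D$. For a set $\cK$ of presentations, let
\[
\Fus(\cK)=\{h(C)\mid (C,D)\in\cK,\ h\text{ is a fusion of }C\text{ that respects }D\}.
\]
Note that $C\in\Fus(\cK)$ whenever $(C,D)\in\cK$. The next lemma is a variant of the
description by canonical models in \cite{BBIZ23}.

\begin{lemma}\label{lem:normal}
A set $\cL$ is \slr-definable iff $\cL=\Fus(\cK)$ for some context-free set $\cK$ of
presentations. Both directions are effective. Definitions without disequalities
correspond to sets $\cK$ in which every $D$ is empty.
\end{lemma}

\section{$\sem{\mso}^{k}\not\subseteq\sem{\slr}$}\label{sec:unguarded}

Disequalities can forbid fusions, but by Lemma~\ref{lem:normal} they form a graph of
bounded treewidth. We show that a structure that is far from guarded has too many
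fusible pairs for such a graph to cover.

\begin{lemma}\label{lem:biclique}
For all $w,n\geq1$ there is an $m$ with the following property. Let $(C,D)$ be a
presentation of treewidth at most $w$ such that $C$ is not $2m$-guarded. Then $C$ has
disjoint sets $X$ and $Y$, of $n$ elements each, such that:
\begin{enumerate}
\item every $x\in X$ is fusible with every $y\in Y$, and
\item no fact of $C$ and no pair from $D$ contains two distinct elements of $X\cup Y$.
\end{enumerate}
\end{lemma}

The idea is that, for most pairs of elements, fusibility depends only on a bounded
number of facts attached to each of them. The sunflower lemma then turns many disjoint
fusible pairs into a complete bipartite graph of fusible pairs.

Call a set of structures \emph{fusion-free} if no simple fusion of a member is a member.

\begin{proposition}\label{prop:free}
Every fusion-free \slr-definable set is weakly guarded.
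\end{proposition}
\begin{proof}
Write the set as $\cL=\Fus(\cK)$, where $\cK$ has treewidth at most $w$. Take $m$ from
Lemma~\ref{lem:biclique} with $n=1$, and let $(C,D)\in\cK$. If $C$ were not
$2m$-guarded, it would have a simple fusion that respects $D$. Then both $C$ and this
fusion would belong to $\cL$, which is excluded. So every such $C$ is $2m$-guarded, and
by Lemma~\ref{lem:basic} so is every member of $\cL$.
\end{proof}

\begin{corollary}\label{cor:unguarded}
For every $k\geq1$, we have $\sem{\mso}^{k}\not\subseteq\sem{\slr}$. In particular, none
of the following sets is \slr-definable:
\begin{enumerate}
\item the models of $\forall x\,.\,\neg(A(x)\wedge B(x))$, over two unary symbols $A,B$;
\item the directed paths, over one binary symbol $E$;
\item the set of all structures of treewidth at most $k$, over one binary symbol $E$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), the fusible pairs are those with one element in $A$ and the other in $B$, and
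every simple fusion violates the sentence. In (2), elements at distance at least three
are fusible, and a simple fusion lowers the number of elements while keeping the number
of edges. Both sets are thus fusion-free and not weakly guarded.

For (3), suppose that the set is $\Fus(\cK)$, where $\cK$ has treewidth at most $w$. Let
$M$ consist of $(w+1)\binom{k+2}{2}$ disjoint edges. Each element occurs only once in
$M$, so $M$ is not the image of a non-injective fusion. Hence $(M,D)\in\cK$ for some
$D$. Contracting the edges of $M$ in $(M,D)$ leaves a graph of treewidth at most $w$,
which is $(w+1)$-colourable. So there are $\binom{k+2}{2}$ edges no two of which are
linked by $D$. Folding them onto the edges of a tournament with $k+2$ vertices is a
fusion that respects $D$. Its image has treewidth at least $k+1$, a contradiction.
\end{proof}

\section{$\sem{\cmso}^{\cC}\subseteq\sem{\slr}$}\label{sec:main}

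We first identify the expressive power of \slr\ on weakly guarded sets. We then show that
the embedding holds for no other sets.

\subsection{Weakly Guarded Sets}

\begin{proposition}\label{prop:cf}
A weakly guarded set is \slr-definable iff it is context-free. Given a constant $c$ as
in Definition~\ref{def:weak}, both translations are effective.
\end{proposition}
\begin{proof}
Let all members of $\cL$ be $c$-guarded.

``$\Leftarrow$'' Given $S\in\cL$, a transduction guesses a set $P$ as in
Definition~\ref{def:weak}. It outputs $(S,D)$, where $D$ consists of the pairs $(p,v)$
with $p\in P$ and $v\neq p$. This needs $c$ additional copies of each element. By
Theorem~\ref{thm:tools}(b), the outputs form a context-free set $\cK$. Every fusible
pair meets $P$, so every fusion that respects $D$ is injective. Hence $\Fus(\cK)=\cL$,
and Lemma~\ref{lem:normal} applies.

``$\Rightarrow$'' Let $\cL=\Fus(\cK)$ and $(C,D)\in\cK$. Then $C\in\cL$, so by
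Lemma~\ref{lem:basic} each fusion of $C$ is given by a partition of at most $2c$
elements. A transduction guesses these elements and the partition, checks that they
describe a fusion that respects $D$, and outputs the image. It maps $\cK$ onto $\cL$.
\end{proof}

\subsection{The Characterization}

For the converse, we look for definable subsets of $\cC$ that are fusion-free. With
counting, the parity of the number of elements provides them. Without counting, we use
the members that cannot be split any further. For a set $\cL$, let $\cL^\circ$ consist
of those members of $\cL$ that are not simple fusions of members of $\cL$.

\begin{lemma}\label{lem:core}\leavevmode
\begin{enumerate}
\item $\cL^\circ$ is fusion-free, and each member of $\cL$ is a fusion of a member of
  $\cL^\circ$.
\item If $\cL$ is \slr-definable, then $\cL^\circ$ is treewidth-bounded.
\item If $\cL$ is \mso-definable and $\cL^\circ$ is treewidth-bounded, then $\cL^\circ$
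  is \mso-definable. The same holds for \cmso.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim holds by definition. For the second, undo simple fusions inside
$\cL$ for as long as possible. Each step adds an element and keeps the number of facts,
so the process stops.

(2) Let $\cL=\Fus(\cK)$ and $S=h(C)\in\cL^\circ$, where $(C,D)\in\cK$ and $h$ respects
$D$. Suppose that $h$ is not injective, and separate one element from a non-singleton
class of $h$. This gives a fusion $g$ that respects $D$, and $S$ is a simple fusion of
$g(C)\in\cL$, a contradiction. So $S$ is isomorphic to $C$, and $\cK$ is
treewidth-bounded.

(3) Let $w$ bound the treewidth of $\cL^\circ$. A structure $S$ is a simple fusion of a
member of $\cL$ iff one obtains a member of $\cL$ by choosing an element $v$ and moving
some, but not all, of its occurrences to a new element. The moved occurrences are
specified by one set of facts per argument position. So the splitting is an \mso\
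transduction of the incidence structure of $S$. By Theorem~\ref{thm:tools}(e), the
property is expressed on structures of treewidth at most $w$ by a sentence $\chi$ of the
logic that defines $\cL$. Then $\cL^\circ$ consists of the members of $\cL$ that have
treewidth at most $w$ and satisfy $\neg\chi$. This set is definable by
Theorem~\ref{thm:tools}(a).
\end{proof}

\begin{theorem}\label{thm:main}
For every set $\cC$ of structures, the following are equivalent:
\begin{enumerate}
\item $\sem{\cmso}^{\cC}\subseteq\sem{\slr}$;
\item the members of $\cC$ with an even number of elements form an \slr-definable set,
  and so do those with an odd number;
\item $\cC$ is context-free and weakly guarded.
\end{enumerate}
When these conditions hold, the \slr-definable subsets of $\cC$ are exactly its
context-free subsets. If $\cC$ is \mso-definable, they are also equivalent to each of:
\begin{enumerate}
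\setcounter{enumi}{3}
\item $\sem{\mso}^{\cC}\subseteq\sem{\slr}$;
\item $\cC$ is treewidth-bounded and weakly guarded.
\end{enumerate}
\end{theorem}
\begin{proof}
``(1)$\Rightarrow$(2)'' Parity is expressible in \cmso.

``(2)$\Rightarrow$(3)'' A simple fusion changes the parity of the number of elements, so
both sets are fusion-free. They are weakly guarded by Proposition~\ref{prop:free}, and
hence context-free by Proposition~\ref{prop:cf}. Both properties pass to their union.

``(3)$\Rightarrow$(1)'' The intersection of $\cC$ with a \cmso-definable set is weakly
guarded, and it is context-free by Theorem~\ref{thm:tools}(b). Now apply
Proposition~\ref{prop:cf}. That proposition also gives the claim about arbitrary subsets
of $\cC$.

Now let $\cC$ be \mso-definable. Conditions (3) and (5) are equivalent by
Theorem~\ref{thm:tools}(a,b), and (1) implies (4).

``(4)$\Rightarrow$(3)'' The set $\cC$ itself is \slr-definable. By
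Lemma~\ref{lem:core}(2,3), its subset $\cC^\circ$ is \mso-definable, and hence
\slr-definable by (4). Since $\cC^\circ$ is fusion-free, it is weakly guarded by
Proposition~\ref{prop:free}. Every member of $\cC$ is a fusion of a member of
$\cC^\circ$, so $\cC$ is weakly guarded by Lemma~\ref{lem:basic}. It is context-free by
Proposition~\ref{prop:cf}.
\end{proof}

The main theorem of \cite{IZ23} is the implication (5)$\Rightarrow$(4) in the case where
$\cC$ consists of the guarded structures of treewidth at most $k$.

\begin{remark}
For arbitrary $\cC$, condition (4) is strictly weaker than (1). Let $S_{x,y}$ have $x$
elements only in $A$, another $x$ only in $B$, and $y$ in both. The set
$\cC=\{S_{x,y}\mid y\geq x\}$ is context-free and not weakly guarded. An \mso\ sentence
over $A,B$ cannot distinguish cardinalities from some threshold $t$ on. Its models in
$\cC$ thus form a context-free weakly guarded set, namely those with $x<t$, possibly
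together with $\{S_{x,y}\mid y\geq x\geq t\}$. The latter set is \slr-definable by
Lemma~\ref{lem:normal}: in each member, let $D$ separate $t$ elements of each of the
first two kinds from all other elements.
\end{remark}

\subsection{Deciding the Condition}

\begin{theorem}\label{thm:decide}
It is decidable whether $\cC$ is weakly guarded, when $\cC$ is given by a grammar, by a
\cmso\ sentence and a treewidth bound, or by an \slr\ sentence and an SID. If it is, an
\slr\ definition of $\cC\cap\sem{\phi}$ can be computed for each \cmso\ sentence $\phi$.
\end{theorem}
\begin{proof}
The second kind of input reduces to the first by Theorem~\ref{thm:tools}(a,b). So does
the third: by Lemma~\ref{lem:basic}, $\Fus(\cK)$ is weakly guarded iff the context-free
set $\{C\mid(C,D)\in\cK\}$ is, and the same constants $c$ work for both.

Let $\cC$ be context-free. Consider the pairs $(|X|,|Y|)$, where $X$ and $Y$ are
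disjoint sets of elements of a member of $\cC$ and every $x\in X$ is fusible with every
$y\in Y$. A transduction can guess $X$ and $Y$ and output them as two unary relations.
So these pairs form an effectively semilinear set, by Theorem~\ref{thm:tools}(b,c). If
$|X|,|Y|>c$, then the structure is not $c$-guarded. Together with
Lemma~\ref{lem:biclique} for $D=\emptyset$, this shows that $\cC$ is weakly guarded iff
$\min(|X|,|Y|)$ is bounded. That is a statement of Presburger arithmetic, hence
decidable.

For fixed $c$, being $c$-guarded is a first order property. So in the positive case a
valid $c$ is found by emptiness tests. The rest follows from Proposition~\ref{prop:cf}
and Theorem~\ref{thm:tools}(b).
\end{proof}

\section{$\cL\in\sem{\slr}$}\label{sec:single}

Theorem~\ref{thm:main} concerns all definable subsets of a set at once. A single set can
be \slr-definable without being weakly guarded. An example is the set of all structures
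over two unary symbols, which has treewidth zero. We now show that, for
treewidth-bounded sets, this can happen only if the structures break into many pieces
once a few elements are deleted.

Call $\cL$ \emph{cohesive} if there is a nondecreasing function $f$ such that deleting
$q$ elements from a member of $\cL$ leaves at most $f(q)$ connected components. Sets of
connected structures of degree at most $d$ are cohesive, with $f(q)=dq+1$. So are sets
of graphs that have a Hamiltonian path.

\begin{theorem}\label{thm:cohesive}
A cohesive treewidth-bounded set is \slr-definable iff it is context-free and weakly
guarded.
\end{theorem}

Under a degree bound, weak guardedness has an explicit form.

\begin{corollary}\label{cor:degree}
Let $\cL$ be a treewidth-bounded set of connected structures of bounded degree. Then
$\cL$ is \slr-definable iff it is context-free and there is a $c$ with the following
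property. In each member, apart from at most $c$ elements, any two elements $u,v$
satisfy both $R(u,\ldots,u)$ and $R(v,\ldots,v)$ for some symbol $R$.
\end{corollary}

For loop-free graphs with $\gd$ as the only unary symbol, this says that all but
boundedly many vertices belong to $\gd$. For these sets, the guardedness conjecture of
\cite{IZ23} is therefore true up to a bounded number of exceptions.

Suppose that $\cL$ is given by a \cmso\ sentence and a treewidth bound, and is cohesive
or fusion-free. Then $\cL$ is \slr-definable iff it is weakly guarded, and
Theorem~\ref{thm:decide} decides this. For definitions without disequalities, no
hypothesis is needed.

\begin{proposition}\label{prop:noneq}
A \cmso-definable set $\cL$ is \slr-definable without disequalities iff $\cL$ is closed
under fusions and $\cL^\circ$ is treewidth-bounded. This is decidable when $\cL$ is
given by a sentence and a treewidth bound.
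\end{proposition}
\begin{proof}
Necessity follows from Lemmas~\ref{lem:normal} and \ref{lem:core}(2). Conversely,
$\cL^\circ$ is \cmso-definable by Lemma~\ref{lem:core}(3), and hence context-free. By
Lemma~\ref{lem:core}(1) and closure under fusions,
$\cL=\Fus(\{(S,\emptyset)\mid S\in\cL^\circ\})$. If $\cL$ is treewidth-bounded, it only
remains to test whether some member has a simple fusion outside $\cL$. This property of
a member is expressible in \cmso, so Theorem~\ref{thm:tools}(b) applies.
\end{proof}

The next two results limit how far Theorem~\ref{thm:cohesive} can be extended. Without
cohesiveness, context-freeness is no longer necessary either, and there is no effective
criterion for context-free sets.

\begin{proposition}\label{prop:noncf}
Some \slr-definable set of treewidth at most two is not context-free.
\end{proposition}

\begin{proposition}\label{prop:undec}
It is undecidable whether a given context-free set of structures of treewidth one is
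\slr-definable.
\end{proposition}

\section{The Remaining Cases}\label{sec:remaining}

\paragraph{$\sem{\slr}^{\gd,k}\not\subseteq\sem{\slr}$}
Let $k\geq1$. We lay two context-free constraints over the same path. Take binary
symbols $E,F$ and unary symbols $A,B$. For $(R,M)\in\{(E,A),(F,B)\}$, consider the rules
\begin{align*}
\p{Twin}_R(x,z)&\leftarrow\exists y\,.\,R(x,y)*M(y)*R(y,z)\\
\p{Twin}_R(x,z)&\leftarrow\exists x'\exists z'\,.\,R(x,x')*\p{Twin}_R(x',z')*R(z',z)\\
\p{Chain}_R(x,z)&\leftarrow\p{Twin}_R(x,z)\\
\p{Chain}_R(x,z)&\leftarrow\exists y\,.\,\p{Twin}_R(x,y)*M(y)*\p{Chain}_R(y,z).
\end{align*}
Add the rules for $\p{Walk}$ from \S\ref{sec:intro}, with $F$ in place of $E$, and the
rules $\p{Set}()\leftarrow\emp$ and $\p{Set}()\leftarrow\exists x\,.\,\gd(x)*\p{Set}()$.
Let $\cL$ be the set of guarded models of treewidth at most $k$ of
\begin{multline*}
\exists x\,\exists y\,\exists x'\,\exists y'\,.\ \p{Set}()*\p{Chain}_E(x,y)*{}\\
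\p{Walk}(x,x')*B(x')*\p{Chain}_F(x',y')*B(y')*\p{Walk}(y',y).
\end{multline*}
Let $\theta$ be the \mso\ sentence stating that $E$ is a directed path through all
elements, that $F=E$ and that $A=B$.

Consider a member of $\cL$ that satisfies $\theta$. The $E$-atoms of an unfolding form a
walk that uses each edge of the path exactly once, so this walk is the path. The same
holds for the $F$-atoms. The elements of $A$ cut the path into blocks of lengths
$\ell_1,\ldots,\ell_{2m}$, where $m\geq2$. The $E$-atoms force $\ell_{2i-1}=\ell_{2i}$,
and the $F$-atoms force $\ell_{2i}=\ell_{2i+1}$. So all blocks have the same length
$\ell$. Conversely, all $m\geq2$ and $\ell\geq1$ occur. The numbers of $A$-facts and
$E$-facts in these structures thus form the set
\[
\{(2m-1,\,2m\ell)\mid m\geq2,\ \ell\geq1\}.
\]
This set is not semilinear. Indeed, in a semilinear subset of $\mathbb N^2$, every
infinite fibre over a first coordinate contains an infinite arithmetic progression whose
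difference comes from a fixed finite set. Here the fibre over $2m-1$ contains only
multiples of $2m$. By Theorem~\ref{thm:tools}(b,c), $\cL$ is not context-free. Since
$\cL$ is guarded, it is not \slr-definable, by Proposition~\ref{prop:cf}.

\paragraph{$\sem{\sol}^{\gd,k}\not\subseteq\sem{\slr}$}
The set $\cL$ above is \sol-definable \cite[\S7]{IZ23}, and its members are guarded and
have treewidth at most $k$. So it is a counterexample here as well.

\paragraph{$\sem{\slr}\subsetneq\sem{\eso}$}
Let $\cL=\Fus(\cK)$. To check that $S\in\cL$, guess a presentation $(C,D)$ and a fusion
$h$ that respects $D$, such that $h(C)=S$. Since $C$ has as many facts as $S$, the guess
has polynomial size. By Theorem~\ref{thm:tools}(d), the test $(C,D)\in\cK$ is in
$\mathsf{NP}$, so membership in $\cL$ is in $\mathsf{NP}$. Fagin's theorem \cite{Fag74}
states that the isomorphism-closed $\mathsf{NP}$ sets of finite structures are exactly
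the \eso-definable ones. Hence $\cL\in\sem{\eso}$. The inclusion is strict by
Corollary~\ref{cor:unguarded}(1).

\paragraph{Open Problems}
We do not know whether \slr-definability is decidable for a single set given by a
\cmso\ sentence and a treewidth bound. By \S\ref{sec:single}, the remaining case is that
of sets that are neither cohesive nor fusion-free, with disequalities allowed. The proof
of Proposition~\ref{prop:undec} does not apply to it, since it relies on a context-free
input. It would also be useful to know whether every treewidth-bounded \slr-definable
set has a decidable \mso\ theory. By Proposition~\ref{prop:noncf}, this cannot be shown
by finding an equivalent grammar.

\section{Conclusions}

The guard in the embedding of \mso\ into \slr\ can be weakened but not removed. The
counting version of the embedding holds exactly over the context-free sets in which,
apart from boundedly many elements, no two elements can be fused. Over these sets \slr\
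has the same expressive power as hyperedge replacement, and weak guardedness is
decidable. Together with the results of \S\ref{sec:remaining}, this completes the
comparison table of \cite{IZ23} and lowers its upper bound for \slr\ from \sol\ to \eso.

\appendix

\section{Technical Material from Section~\ref{sec:logics}}\label{app:logics}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
``$\Leftarrow$'' Take a grammar for $\cK$, and read each atom of the additional binary
symbol as a disequality. A complete unfolding then corresponds to a presentation
$(C,D)\in\cK$ whose elements are its variables. Its models are exactly the fusions of
$C$ that respect $D$.

``$\Rightarrow$'' Read $=$ and $\neq$ as two further binary relation symbols. The
sentence and the SID become a grammar. Transform each generated hypergraph as follows.
\begin{enumerate}
\item Contract the $=$-edges.
\item Discard the result if a $\neq$-edge is a loop, or if two $\Sigma$-hyperedges have
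  the same label and the same sequence of vertices. In these cases the unfolding has no
  model.
\item Delete the vertices that lie on no $\Sigma$-hyperedge, together with their
  $\neq$-edges. These vertices can always be given distinct fresh values.
\item Keep one $\neq$-edge from each group of parallel ones.
\end{enumerate}
The result is a presentation $(C,D)$, and the fusions of $C$ that respect $D$ are the
models of the unfolding. The transformation is an \mso\ transduction of incidence
structures, so its outputs form an effectively context-free set.

Both constructions match the absence of disequalities with $D=\emptyset$.
\end{proof}

\paragraph{Infinite Universes}
In \cite{IZ23}, a structure has an infinite universe, and second order variables range
over finite sets. Such a structure is the disjoint union of its finite support and an
infinite set without relations. By the Feferman--Vaught theorem \cite{Mak04}, each \mso\
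or \cmso\ sentence translates effectively into a sentence of the same logic about the
support. Conversely, a sentence about the support can be relativized to it, because the
support is first order definable. Relativization also preserves \eso.

\paragraph{Constants}
Replace each constant $\p c_j$ by a new unary symbol $U_j$ that holds only for its
value, and let $\cL^\flat$ be the image of a set $\cL$. Our definitions and results
apply to $\cL$ through $\cL^\flat$. In particular, a guarded structure with $M$
constants becomes $M$-guarded. The replacement clearly preserves treewidth and
definability in \mso, \cmso, \eso\ and \sol. It also preserves \slr-definability, in
both directions.

Suppose that $\phi$ defines $\cL$. Pass new variables $z_j$ as additional arguments to
every predicate, and use them in place of the constants. If $\phi'$ is the resulting
formula, then $\exists\bar z\,.\,U_1(z_1)*\cdots*U_M(z_M)*\phi'$ defines $\cL^\flat$.

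Conversely, let $\cL^\flat=\Fus(\cK)$, and take the SID obtained from $\cK$ in the proof
above. Each complete unfolding is a presentation $(C,D)$ with $C\in\cL^\flat$, so it has
exactly one atom $U_j(x)$ for each $j$. Replacing the atoms $U_j(x)$ by $x=\p c_j$ in
the rules gives a definition of $\cL$.

\section{Technical Material from Section~\ref{sec:unguarded}}\label{app:unguarded}

\begin{proof}[Proof of Lemma~\ref{lem:biclique}]
Fix a rooted tree decomposition of $(C,D)$ with bags of size at most $w+1$. For an
element $v$, let $W(v)$ be the bag of the highest node that contains $v$. Then:
\begin{equation}\label{eq:bag}
\text{if $u$ and $v$ lie in a common bag, then $u\in W(v)$ or $v\in W(u)$.}
\end{equation}
Indeed, the two highest nodes are ancestors of the common node, and the lower of the two
contains both elements. Let $W^2(v)=\bigcup_{z\in W(v)}W(z)$. This set includes $W(v)$
and has at most $(w+1)^2$ elements. Call $u$ and $v$ \emph{close} if $u\in W^2(v)$ or
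$v\in W^2(u)$. By \eqref{eq:bag}, elements that share a bag are close.

A \emph{pattern} of $v$ is obtained from a fact of $C$ containing $v$ by replacing all
occurrences of $v$ with a placeholder $\star$. Let $\Pi(v)$ be the set of patterns of
$v$ whose elements all belong to $W(v)$. Then $|\Pi(v)|\leq s$, where
$s=\sum_{R\in\Sigma}(w+1)^{\#R}$.

\medskip\noindent\emph{Claim 1. If $u$ and $v$ are fusible, then
$\Pi(u)\cap\Pi(v)=\emptyset$.}

Filling a common pattern with $u$ and with $v$ gives two distinct facts. These are
merged when $u$ and $v$ are identified.

\medskip\noindent\emph{Claim 2. If $u$ and $v$ are not close and
$\Pi(u)\cap\Pi(v)=\emptyset$, then $u$ and $v$ are fusible.}

Suppose that identifying $u$ and $v$ merges distinct facts $\alpha$ and $\beta$. At some
position, say, $\alpha$ has $u$ and $\beta$ has $v$. No fact contains both $u$ and $v$.
So at each position, either $\alpha$ has $u$ and $\beta$ has $v$, or they have the same
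element outside $\{u,v\}$. Hence $u$ and $v$ have a common pattern $\pi$.

Let $z$ be an element of $\pi$. It shares a bag with $u$, and also one with $v$. Suppose
that $z\notin W(u)$, so that $u\in W(z)$ by \eqref{eq:bag}. If $z\in W(v)$, then
$u\in W^2(v)$. Otherwise $v\in W(z)$, and $u$ and $v$ share the bag $W(z)$. In both
cases $u$ and $v$ are close, which is excluded. So $z\in W(u)$, and by symmetry
$z\in W(v)$. Thus $\pi\in\Pi(u)\cap\Pi(v)$, a contradiction.

\medskip
Since $C$ is not $2m$-guarded, a maximal family of disjoint fusible pairs $\{x_i,y_i\}$
has more than $m$ members. We thin out the indices in three steps. Each step keeps
arbitrarily many indices if $m$ is large enough in terms of $w$, $n$ and $\Sigma$.
\begin{enumerate}
\item Draw an arc from $i$ to $j\neq i$ if $x_j$ or $y_j$ belongs to
  $W^2(x_i)\cup W^2(y_i)$. Out-degrees are at most $2(w+1)^2$, so the underlying graph
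  is $(4(w+1)^2+1)$-colourable. Keep a largest colour class. Now elements with different
  indices are not close.
\item The sets $Z_i=\Pi(x_i)\cup\Pi(y_i)$ have size at most $2s$. By the sunflower lemma
  \cite{ER60}, any sufficiently long sequence of sets of bounded size has a long
  subsequence whose pairwise intersections all coincide. So we can keep indices such
  that $Z_i\cap Z_j=Z$ for all $i\neq j$, where $Z$ is fixed.
\item There are at most $2^{2s}$ possible values of $\Pi(x_i)\cap Z$. Keep $2n$ indices
  for which this value is the same.
\end{enumerate}
For remaining indices $i\neq j$, we have $\Pi(x_i)\cap\Pi(y_j)\subseteq Z$. Hence
\[
\Pi(x_i)\cap\Pi(y_j)=\Pi(x_i)\cap Z\cap\Pi(y_j)=\Pi(x_j)\cap Z\cap\Pi(y_j)=\emptyset,
\]
by Claim~1. By Claim~2, $x_i$ and $y_j$ are fusible. Let $X$ consist of the $x_i$ for
the first $n$ indices, and $Y$ of the $y_j$ for the other $n$. No two elements of
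$X\cup Y$ are close, so no two of them occur together in a fact or in a pair from $D$.
\end{proof}

\section{Technical Material from Section~\ref{sec:single}}\label{app:single}

\begin{proof}[Proof of Theorem~\ref{thm:cohesive}]
By Proposition~\ref{prop:cf}, it suffices to show that a cohesive \slr-definable set
$\cL$ of treewidth at most $k$ is weakly guarded. Let $f$ witness cohesiveness, and
write $\cL=\Fus(\cK)$, where $\cK$ has treewidth at most $w$. Put
\[
t=2k+3,\qquad q=(t-1)(k+1),\qquad n=q+(t-1)f(q)+1,
\]
and take $m$ from Lemma~\ref{lem:biclique}. By Lemma~\ref{lem:basic}, it is enough to
prove that $C$ is $2m$-guarded for each $(C,D)\in\cK$. Suppose that some $C$ is not, and
let $X$ and $Y$ be given by Lemma~\ref{lem:biclique}.

We claim that $C$ has $t$ disjoint connected sets $G_1,\ldots,G_t$, each with at least
$t$ elements of $X$. Since $C\in\cL$, it has a tree decomposition with bags of size at
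most $k+1$. If the claim fails, then the subtrees induced by such connected sets can be
hit by $t-1$ nodes. The union $Q$ of their bags has at most $q$ elements. After $Q$ is
deleted, there are at most $f(q)$ components, each with fewer than $t$ elements of $X$.
So $|X|\leq q+(t-1)f(q)<n$, a contradiction. In the same way, there are $t$ disjoint
connected sets $H_1,\ldots,H_t$, each with at least $t$ elements of $Y$.

For $1\leq i,j\leq t$, choose pairwise distinct elements $x_{ij}\in G_i\cap X$ and
$y_{ij}\in H_j\cap Y$. Let $h$ identify each $x_{ij}$ with $y_{ij}$, and nothing else.
It identifies no pair from $D$. Suppose that $h$ merges two distinct facts. At some
position, one of them has $x_{ij}$ and the other has $y_{ij}$. Neither fact contains any
other element of $X\cup Y$. So the two facts are already merged by identifying $x_{ij}$
with $y_{ij}$ alone, although these elements are fusible. Hence $h$ is a fusion, and
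$h(C)\in\cL$.

We finish with the usual bramble argument \cite{ST93}. In $h(C)$, each $h(G_i)$ meets
each $h(H_j)$. So the sets $h(G_i)\cup h(H_j)$ are connected and pairwise intersecting.
In every tree decomposition of $h(C)$, some bag therefore meets them all. This bag meets
all the sets $h(G_i)$, or all the sets $h(H_j)$. An element has at most two preimages,
so it lies in at most two sets of either family. The bag thus has at least $t/2>k+1$
elements, which contradicts $h(C)\in\cL$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
The stated condition implies weak guardedness, since identifying $u$ and $v$ merges
$R(u,\ldots,u)$ with $R(v,\ldots,v)$. By Theorem~\ref{thm:cohesive}, it remains to prove
the converse for structures of degree at most $d$.

Let $P$ witness that $S$ is $c$-guarded. The \emph{colour} of $v$ is the set of symbols
$R$ such that $R(v,\ldots,v)\in S$. Obtain $P'$ from $P$ by adding the elements whose
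colour occurs at most $d^2+1$ times outside $P$. Then
$|P'|\leq c+2^{|\Sigma|}(d^2+1)$.

Suppose that $u,v\notin P'$ have disjoint colours. At most $d^2+1$ elements lie within
distance two of $u$. So some $v'\notin P$ has the colour of $v$ and lies at distance
greater than two from $u$. The elements $u$ and $v'$ are not fusible. As in Claim~2 of
Appendix~\ref{app:unguarded}, they have a common pattern. Its elements would be common
neighbours of $u$ and $v'$, so it has the form $R(\star,\ldots,\star)$. Then $R$ belongs
to both colours, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noncf}]
Let $E$ be binary and let $I,O,A,B$ be unary. Abbreviate $E(x,y)*O(x)*I(y)$ by
$e(x,y)$, and let $\cL$ be defined by $\p{Top}()$ with the rules
\begin{align*}
\p{Top}()&\leftarrow\emp &
\p{Top}()&\leftarrow\exists x\exists y\,.\,A(x)*B(y)*\p{Two}(x,y)*\p{Top}()\\
\p{Two}(x,y)&\leftarrow\exists x'\exists y'\,.\,e(x,x')*e(y,y') &
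\p{Two}(x,y)&\leftarrow\exists x'\exists y'\,.\,e(x,x')*e(y,y')*\p{Two}(x',y').
\end{align*}
Because of the symbols $I$ and $O$, all in-degrees and out-degrees in a model are at
most one. So the treewidth is at most two.

Call the elements in $A$ or $B$ \emph{marked}. A \emph{segment} starts at a marked
element and follows $E$ until it next reaches a marked element, or an element without a
successor. It is an $A$-segment or a $B$-segment, according to its first element. An
unfolding partitions the edges into walks, and the first edges of these walks are
exactly the edges that leave marked elements. Since degrees are at most one, these walks
are the segments. Hence, in every member of $\cL$, the $A$-segments and the $B$-segments
have the same multiset of lengths.

Assign pairwise distinct positive lengths to the cells of an $n\times n$ array. Let
$S_n\in\cL$ be the single path that consists of an $A$-segment for each cell, listed row
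by row, followed by a $B$-segment for each cell, listed column by column. Both segments
of a cell have the length assigned to that cell.

Suppose that a grammar generates $\cL$. We may assume that it starts from a nullary
predicate and that every predicate has a complete unfolding. Let $b$ bound the arities
of the predicates, the number of atoms in a rule, and the number of atoms in a smallest
complete unfolding of each predicate. Let $n$ be large in terms of $b$.

In an unfolding tree for $S_n$, take a lowest node whose subtree produces more than
$n^2/2$ of the $A$-facts. The subtree $T$ at one of its children produces between
$(n^2/2-b)/b$ and $n^2/2$ of them. Only the arguments of the predicate atom at the root
of $T$ can occur in facts produced both inside and outside $T$. Call a segment
\emph{clean} if it contains none of these arguments, counting both its ends. At most
$2b$ segments are not clean. The facts at the elements of a clean segment are produced
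either all inside $T$ or all outside $T$. In the second case we call the segment
\emph{outer}. Consecutive clean segments share an element, so both are outer or neither
is. Let $X$ be the set of cells whose $A$-segment is outer, and $Y$ the set of cells
whose $B$-segment is outer.

Replace $T$ by a smallest unfolding of the same predicate atom. The result is a member
of $\cL$. The outer segments are still segments in it, and it has at most $3b$ other
segments. Comparing its two multisets of lengths gives $|X\setminus Y|\leq3b$ and
$|Y\setminus X|\leq3b$.

All but at most $2b$ rows have only clean $A$-segments, and each such row is included in
$X$ or disjoint from $X$. The number of $A$-facts produced inside $T$ exceeds $2bn$, and
so does the number produced outside $T$. Hence rows of both kinds exist. On the other
hand, since $n>8b$, some column has only clean $B$-segments and contains no cell on
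which $X$ and $Y$ differ. This column is included in $Y$ or disjoint from $Y$, and
therefore included in $X$ or disjoint from $X$. But it meets rows of both kinds, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:undec}]
We reduce from the universality problem for context-free languages
$U\subseteq\{0,1\}^+$, in the manner of Greibach \cite{Gre68}. Take binary symbols
$E_0,E_1$ and unary symbols $A,B$. For a word $w\in\{0,1\}^+$, let $S_w$ be the directed
path whose edges spell $w$ and whose elements all belong to both $A$ and $B$. Let
$\cL_U$ consist of the disjoint unions $S_w\uplus J$, where $J$ is a structure over
$\{A,B\}$, such that $w\in U$ or no element of $J$ belongs to both $A$ and $B$.

The set $\cL_U$ has treewidth one, and a grammar for it can be computed from a grammar
for $U$. In a member of $\cL_U$, two elements are fusible iff both lie in $J$, one only
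in $A$ and the other only in $B$.

If $U=\{0,1\}^+$, then $\cL_U$ is closed under fusions, so it is \slr-definable by
Lemma~\ref{lem:normal}.

Otherwise, fix $w\notin U$ and suppose that $\cL_U=\Fus(\cK)$ for a context-free set
$\cK$. Let $J_n$ have $n$ elements only in $A$ and $n$ elements only in $B$. A
non-injective fusion of a member of $\cL_U$ has an isolated element in both $A$ and $B$,
and $S_w\uplus J_n$ has none. Hence $(S_w\uplus J_n,D)\in\cK$ for some $D$. Since
$w\notin U$, no simple fusion of this structure belongs to $\cL_U$. So $D$ contains each
of the $n^2$ fusible pairs, in some orientation, and the presentation has treewidth at
least $n$. As $n$ is arbitrary, this contradicts Theorem~\ref{thm:tools}(a).
\end{proof}

\end{document}
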